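\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{rque}[thm]{Remark}

\newcommand{\NAT}{\mathcal{N\!AT}}
\newcommand{\LO}{\mathcal{L}_0}
\newcommand{\RO}{\mathcal{R}_0}
\newcommand{\hook}{\operatorname{hook}}
\newcommand{\rd}[1]{\textcolor{red}{#1}}
\newcommand{\bl}[1]{\textcolor{blue}{#1}}

\title{Non-ambiguous trees: a short proof of the enumeration by hooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
Aval, Boussicault, Delcroix-Oger, Hivert and Laborde-Zubieta counted
non-ambiguous trees according to their size, their two outer branches and their
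number of hooks. We give a short direct proof of their formula. Moving one vertex
into each non-root hook turns a non-ambiguous tree into a decreasing tree of pairs
of sets. These trees are counted by summing an arithmetic progression.

\medskip
\textbf{R\'esum\'e.}
Aval, Boussicault, Delcroix-Oger, Hivert et Laborde-Zubieta ont compt\'e les
arbres non ambigus selon leur taille, leurs deux branches ext\'erieures et leur
nombre d'\'equerres. Nous donnons une preuve courte et directe de leur formule. En
d\'epla\c{c}ant un sommet vers chaque \'equerre autre que celle de la racine, on
obtient un arbre d\'ecroissant de couples d'ensembles. Ces arbres se comptent en
sommant une progression arithm\'etique.
\end{quote}

\section*{Introduction}

Non-ambiguous trees (NATs), due to Aval, Boussicault, Bouvel and
Silimbani~\cite{ABBS}, are the tree-like tableaux~\cite{ABN} whose shape is a
rectangle. They are equinumerous with permutations whose excedance set is an
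initial interval. For those, Ehrenborg and Steingr\'{\i}msson~\cite{ES} found an
alternating formula, and Clark and Ehrenborg~\cite{CE} a positive one.

The main enumerative theorem of Aval, Boussicault, Delcroix-Oger, Hivert and
Laborde-Zubieta \cite[Theorem~1.19]{ABDHL} strengthens the positive formula in two
ways. Parameters $\alpha$ and $\beta$ record the lengths of the outer branches,
and the $p$-th summand counts the NATs with $p$ hooks. The purpose of this note is
to give a simpler proof of that theorem, with both refinements.

Two routes are followed in~\cite{ABDHL}. The first solves nonlinear differential
equations for a generating series, which does not record the hooks. The second
passes from NATs to ordered trees, then to pairs of two-coloured words, then to
sets and cycles. In the full version~\cite{Full}, a further lemma identifies the
number of hooks with a number of blocks in two-coloured cycles. Closely related
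sums are obtained for rectangular alternative tableaux by B\'enyi and
Matsusaka~\cite{BM}, using recurrences, and by Hirose, Matsusaka, Sekigawa and
Yoshizaki~\cite{HMSY}, using bijections with pairs of words. Many other models for
these numbers are discussed by Knuth~\cite{Knuth}.

We start from the hooks themselves. A single local move turns each hook into a pair
of sets of labels, so the number of hooks is preserved by construction. The pairs
are then assembled by independent choices. The proof uses no generating series,
recurrence, tree traversal or cycle decomposition, and its only computation is
\[
\sum_{d=0}^{k-1}(\alpha+\beta+2d)=k(\alpha+\beta+k-1).
\]

Several ingredients are borrowed. Hooks, and the view of NATs as labelled binary
trees, come from~\cite{ABDHL}. Pairing the blocks of two set partitions is the
idea behind Callan sequences (see~\cite{BM}). The closest construction we know is
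that of B\'enyi and Nagy~\cite{BN}, who encode $\Gamma$-free matrices by
increasing forests of such pairs. Their pairs are extracted by a different rule
and correspond to certain rows rather than to hooks, and their forests are
monotone in one coordinate, whereas our trees are monotone in both. Our final
count combines two classical devices, inversion tables and the construction of an
increasing tree by choosing the parent of each node \cite[Chapter~1]{Stanley}.

Section~\ref{sec:nat} contains the whole proof: a bijection
(Proposition~\ref{prop:bij}), followed by the count (Theorem~\ref{thm:main}). It
relies on no earlier result. In Section~\ref{sec:cons} we recover the generating
series of~\cite{ABDHL} and read one more statistic off the bijection. The
$q$-analogues for a fixed shape and the higher-dimensional trees of~\cite{ABDHL}
are separate topics, which we do not treat.

\section{Non-ambiguous trees and their hooks}\label{sec:nat}

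\subsection{Definitions}

We write $[n]=\{1,\dots,n\}$. Each vertex of a binary tree has at most one left
child and at most one right child. All our trees are non-empty.

\begin{defi}
Let $w,h\ge0$. An element of $\NAT_{w,h}$, called a \emph{non-ambiguous tree}, is
a binary tree whose left children are labelled bijectively by $[w]$ and whose
right children are labelled bijectively by $[h]$, so that along every path going
down from the root, the left labels decrease and the right labels decrease.
\end{defi}

Left and right children are also called \emph{left} and \emph{right vertices}. We
regard the root both as the left vertex $w+1$ and as the right vertex $h+1$, which
respects the two conditions. Vertices are named by their side and their label.

\begin{defi}
The \emph{left arm} of a vertex $v$ consists of its left child, the left child of
that child, and so on. It may be empty. The \emph{right arm} is defined
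symmetrically. The \emph{hook with corner $v$} consists of $v$ and its two arms.

Remove from a NAT $T$ the hook whose corner is the root, and repeat this in each
of the remaining trees. The hooks so removed partition the vertices and are called
the \emph{hooks of $T$}. Their number is denoted by $\hook(T)$. The numbers of
vertices on the left and right arms of the root are denoted by $\LO(T)$ and
$\RO(T)$, and the \emph{weight} of $T$ is $\alpha^{\LO(T)}\beta^{\RO(T)}$.
\end{defi}

\subsection{Bijection with decreasing trees of pairs}

\begin{defi}\label{def:pairs}
A \emph{decreasing tree of pairs} of size $(w,h)$ is a rooted tree, with unordered
children, whose nodes are pairs $(A,B)$ of non-empty sets, such that:
\begin{itemize}
\item the sets $A$ partition $[w+1]$, and the sets $B$ partition $[h+1]$;
\item if $(C,D)$ is a child of $(A,B)$, then $\max C<\max A$ and $\max D<\max B$;
\item each edge carries a mark, $L$ or $R$.
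\end{itemize}
We speak accordingly of $L$-children and $R$-children. A node may have any number
of each. If the root $(A_0,B_0)$ has $\ell$ children of type $L$ and $r$ of type
$R$, the \emph{weight} of the tree is $\alpha^{|A_0|-1+\ell}\beta^{|B_0|-1+r}$.
\end{defi}

Let $T$ be a NAT and $H$ one of its non-root hooks. We call the parent of the
corner of $H$ the \emph{anchor} of $H$. An anchor is never a corner, since the
children of a corner belong to its hook. So the anchor of $H$ lies on an arm of
another hook, and the corner of $H$ is its child on the side opposite to that arm.
In particular, different hooks have different anchors, and \emph{the anchor and
the corner of $H$ are one left vertex and one right vertex}, in some order.

Now \emph{move every anchor from the hook on which it lies to the hook that it
anchors}. Each hook then gives a pair $(A,B)$, formed by its left labels and its
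right labels after the move. If the anchor of $H$ was on the left (resp.\ right)
arm of the hook $K$, make the pair of $H$ an $L$-child (resp.\ $R$-child) of the
pair of $K$. Call the resulting tree $\varphi(T)$.

\begin{exple}
Figure~\ref{fig} shows $\varphi$ on the running example of~\cite{ABDHL}, with left
labels in red and right labels in blue. The arms of the root are $\rd{10,2}$ and
$\bl{11,7,4,3,1}$. The root hook gives away the left vertex $\rd{10}$ and the
right vertices $\bl{7}$ and $\bl{3}$, so its pair is
$(\{\rd{11,2}\},\{\bl{12,11,4,1}\})$. Both trees have weight $\alpha^2\beta^5$.
\end{exple}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.5,yscale=0.6,baseline=(current bounding box.center),
  every node/.style={inner sep=1pt,font=\footnotesize}]
\node (o) at (0,8) {(\rd{11},\bl{12})};
\foreach \n/\x/\y in {10/-3/7, 2/-4.5/6, 6/-3.2/5, 1/-4.4/4, 4/-3.2/3,
  3/-2/2, 9/1.1/5, 8/1.1/3, 7/3.9/3, 5/2.7/2}
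  \node (l\n) at (\x,\y) {\rd{\n}};
\foreach \n/\x/\y in {10/-1.8/6, 9/-0.6/5, 8/-2/4, 6/-0.8/3, 11/1.3/7,
  7/2.5/6, 4/3.9/5, 3/5.1/4, 1/6.3/3, 5/2.3/4, 2/3.9/1}
  \node (r\n) at (\x,\y) {\bl{\n}};
\draw (l2)--(l10)--(o)--(r11)--(r7)--(r4)--(r3)--(r1);
\draw (l1)--(l6)--(r10)--(r9) (l4)--(r8)--(r6) (l9)--(r5) (l7)--(l5);
\draw[double,double distance=1.2pt] (l10)--(r10) (l6)--(r8) (r6)--(l3)
  (r7)--(l9) (r5)--(l8) (r3)--(l7) (l5)--(r2);
\end{tikzpicture}
\quad$\longmapsto$\quad
\begin{tikzpicture}[yscale=1.25,baseline=(current bounding box.center),
  every node/.style={inner sep=2pt,font=\footnotesize},
  pr/.style={draw,rounded corners}]
\node[pr] (a) at (0,3)    {$\rd{11,2}\mid\bl{12,11,4,1}$};
\node[pr] (b) at (-2.2,2) {$\rd{10,1}\mid\bl{10,9}$};
\node[pr] (c) at (-2.2,1) {$\rd{6,4}\mid\bl{8}$};
\node[pr] (d) at (-2.2,0) {$\rd{3}\mid\bl{6}$};
\node[pr] (e) at (0,2)    {$\rd{9}\mid\bl{7}$};
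\node[pr] (f) at (0,1)    {$\rd{8}\mid\bl{5}$};
\node[pr] (g) at (2,2)    {$\rd{7}\mid\bl{3}$};
\node[pr] (h) at (2,1)    {$\rd{5}\mid\bl{2}$};
\draw (a)--node[above left]{$L$}(b);
\draw (b)--node[left]{$L$}(c);
\draw (c)--node[left]{$R$}(d);
\draw (a)--node[right]{$R$}(e);
\draw (e)--node[right]{$R$}(f);
\draw (a)--node[above right]{$R$}(g);
\draw (g)--node[right]{$L$}(h);
\end{tikzpicture}
\caption{A NAT with eight hooks and its tree of pairs. Each double edge joins an
anchor to the corner below it.}\label{fig}
\end{figure}

\begin{prop}\label{prop:bij}
The map $\varphi$ is a weight-preserving bijection from the elements of
$\NAT_{w,h}$ with $p$ hooks to the decreasing trees of pairs of size $(w,h)$ with
$p$ nodes.
\end{prop}

\begin{proof}
Let $(A,B)$ be the pair of a hook of $T$. Let $a$ be the left vertex and $b$ the
right vertex among its anchor and its corner; for the root hook, both are the
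root. The other elements of $A$ and $B$, and all elements of the children of
$(A,B)$, are proper descendants of the corner in $T$, hence of both $a$ and $b$.
Therefore $a=\max A$ and $b=\max B$, and $\varphi(T)$ is a decreasing tree of
pairs. Moreover, the left and right arms of the hook are the sets
\begin{equation}\label{eq:arms}
\begin{aligned}
&(A\setminus\{\max A\})\cup\{\max C:(C,D)\text{ is an $L$-child of }(A,B)\},\\
&(B\setminus\{\max B\})\cup\{\max D:(C,D)\text{ is an $R$-child of }(A,B)\}.
\end{aligned}
\end{equation}
Applied to the root, this shows that $\varphi$ preserves the weight.

Since labels decrease along arms, $T$ is recovered from $\varphi(T)$ by treating
the nodes $(A,B)$ from the root downwards, as follows.
\begin{enumerate}
\item Place the corner. For the root node, it is the root. For an $L$-child, it is
the right vertex $\max B$, attached to the left vertex $\max A$. For an $R$-child,
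it is the left vertex $\max A$, attached to the right vertex $\max B$.
\item Attach to the corner the two arms~\eqref{eq:arms}, each in decreasing order.
\end{enumerate}
Thus $\varphi$ is injective.

For surjectivity, apply these rules to an arbitrary decreasing tree of pairs. In
step~1, each non-root corner is attached to a vertex already placed on an arm of
the parent node, on the free side of that vertex. Every label is used exactly
once. We therefore get a labelled binary tree whose hooks are those built in
step~2, and moving its anchors gives back the tree of pairs. It remains to see
that this binary tree is a NAT.

By symmetry, it suffices to check that each non-root left vertex $x$ is smaller
than the nearest left vertex above it. This is clear if $x$ follows another vertex
on a left arm. Otherwise, for some node $(A,B)$, the vertex $x$ either begins the
left arm of $(A,B)$, or is a corner attached to the right arm of $(A,B)$. In both
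cases, step~1 shows that the nearest left vertex above $x$ is $\max A$. And $x$
belongs to $A\setminus\{\max A\}$ or to the first set of a child of $(A,B)$, so
$x<\max A$.
\end{proof}

\subsection{The enumeration formula}

We use the rising factorial $x^{\overline m}=x(x+1)\cdots(x+m-1)$, with
$x^{\overline 0}=1$. Let $S_{2,q}(n,p)$ be the sum of $q^{|A_0|-1}$ over the
partitions of $[n]$ into $p$ blocks, where $A_0$ is the block containing $n$.

\begin{thm}[{\cite[Theorem 1.19]{ABDHL}}]\label{thm:main}
For all $w,h\ge0$ and $p\ge1$,
\begin{equation}\label{eq:main}
\sum_{\substack{T\in\NAT_{w,h}\\ \hook(T)=p}}\alpha^{\LO(T)}\beta^{\RO(T)}
=(p-1)!\;(\alpha+\beta)^{\overline{p-1}}\;
S_{2,\alpha}(w+1,p)\,S_{2,\beta}(h+1,p).
\end{equation}
The total weight of $\NAT_{w,h}$ is the sum of these terms over $p\ge1$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:bij}, we may count decreasing trees of pairs with
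$p=m+1$ nodes. Fix a partition of $[w+1]$ and a partition of $[h+1]$, each into
$p$ blocks. Number the blocks of the first so that
$\max A_0>\max A_1>\dots>\max A_m$. The root must be $(A_0,B_0)$, where $B_0$ is
the block containing $h+1$. We still have to pair up the other blocks and to
choose the marked edges.

A pairing is a numbering $B_1,\dots,B_m$ of the other blocks of the second
partition. Encode it by its inversion table
\[
d_k=\#\{j:1\le j<k,\ \max B_j>\max B_k\}\qquad(1\le k\le m).
\]
Every sequence with $0\le d_k\le k-1$ occurs exactly once: $d_m$ says which block
is $B_m$, then $d_{m-1}$ says which of the remaining blocks is $B_{m-1}$, and so
on.

Given the pairing, the possible parents of $(A_k,B_k)$ are the root and the $d_k$
pairs $(A_j,B_j)$ just counted. Parents have smaller indices, so independent
choices for $k=1,\dots,m$ always produce a tree. An edge to the root contributes
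$\alpha$ or $\beta$ to the weight, according to its mark. Any other edge
contributes $1$ for each of its two marks. The choices for $(A_k,B_k)$ thus
contribute $\alpha+\beta+2d_k$. Hence the trees built on our two partitions have
total weight $\alpha^{|A_0|-1}\beta^{|B_0|-1}$ times
\[
\prod_{k=1}^{m}\ \sum_{d=0}^{k-1}(\alpha+\beta+2d)
=\prod_{k=1}^{m}k(\alpha+\beta+k-1)
=m!\,(\alpha+\beta)^{\overline m}.
\]
Summing over the two partitions gives~\eqref{eq:main}.
\end{proof}

\begin{rque}
Our conventions are those of the full version~\cite{Full}. In~\cite{ABDHL}, the
rising factorial is printed $(p-1)^{(\alpha+\beta)}$, and $S_{2,q}$ is defined
with the block of $1$, which gives the same polynomial. The definition of the
weight there has $\alpha$ and $\beta$ interchanged. The case $(w,h)=(1,0)$ shows
that the formula requires $\alpha$ to mark the left arm.
\end{rque}

\section{Two consequences}\label{sec:cons}

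\subsection{The generating series}

The closed form of \cite[Proposition~1.9]{ABDHL} is the case $z=1$ of the next
statement, which now requires no differential equation.

\begin{prop}
As formal power series,
\[
\sum_{w,h\ge0}\ \sum_{T\in\NAT_{w,h}}
z^{\hook(T)}\alpha^{\LO(T)}\beta^{\RO(T)}\frac{x^w}{w!}\frac{y^h}{h!}
=\frac{z\,e^{\alpha x+\beta y}}{\bigl(1-z(e^x-1)(e^y-1)\bigr)^{\alpha+\beta}}.
\]
\end{prop}

\begin{proof}
Deleting $w+1$ from a partition of $[w+1]$ into $m+1$ blocks leaves one
distinguished set, possibly empty, and $m$ unordered non-empty sets. So
\[
\sum_{w\ge0}S_{2,\alpha}(w+1,m+1)\frac{x^w}{w!}=e^{\alpha x}\frac{(e^x-1)^m}{m!}.
\]
By Theorem~\ref{thm:main}, the series to be computed is therefore
\[
z\,e^{\alpha x+\beta y}\sum_{m\ge0}\frac{(\alpha+\beta)^{\overline m}}{m!}
\bigl(z(e^x-1)(e^y-1)\bigr)^m,
\]
and the binomial theorem gives the result.
\end{proof}

\subsection{Left and right anchors}

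Write $S(n,p)=S_{2,1}(n,p)$ for the Stirling numbers of the second kind.

\begin{prop}
The number of elements of $\NAT_{w,h}$ with $p$ hooks, exactly $j$ of which are
anchored on a left arm, is
\[
\binom{p-1}{j}\,\frac{(p-1)!\,p!}{2^{p-1}}\;S(w+1,p)\,S(h+1,p).
\]
\end{prop}

\begin{proof}
These hooks correspond under $\varphi$ to the edges marked $L$.
Definition~\ref{def:pairs} puts no constraint on the $p-1$ marks, so the trees
with $j$ marks $L$ form a fraction $\binom{p-1}{j}2^{1-p}$ of all the trees. The
total is~\eqref{eq:main} at $\alpha=\beta=1$.
\end{proof}

\end{document}
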